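\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OAff}{\mathcal{O}_{\mathrm{Aff}}}
\newcommand{\TFlat}{\mathcal{T}_{\mathrm{Flat}}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\vol}{\operatorname{vol}}
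\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tD}{\widetilde{\Delta}}

\begin{document}
\title[Complete and extremal metrics on toric Lagrangian fibrations]{Complete and extremal K\"ahler metrics on toric Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandes and Mol showed that an invariant K\"ahler metric on a toric Lagrangian fibration amounts to a flat elliptic connection together with a singular Hessian metric on the base. We decide when such metrics exist on a compact fibration and, more generally, when complete ones exist on a fibration of finite volume. The real Lagrangian Chern class must vanish, and the base must be a finite quotient, of an explicit kind, of a family of tori $\R^k/B(x)\Z^k$, where $B$ is an affine map from a bounded convex set $P$ to the positive definite matrices. For compact fibrations we then determine all invariant extremal metrics. They exist exactly when $P$ is uniformly K-stable for the weight $\det B$, and if this fails then the K\"ahler class contains no extremal metric at all. Without any assumption on the volume, we show that completeness forces the universal cover of the base to be convex.
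\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Guillemin \cite{Gui94} and Abreu \cite{Abr98}, the invariant K\"ahler geometry of a compact symplectic toric manifold can be read off from convex functions on its moment polytope. Donaldson \cite{Don02} used this to turn the existence of extremal metrics into a stability question for the polytope. More recently, Fernandes and Mol \cite{FM} carried the Abreu--Guillemin description over to \emph{toric Lagrangian fibrations} $\mu:(S,\omega)\to M$, that is, Lagrangian fibrations whose singularities are all elliptic. The polytope is then replaced by the \emph{Delzant domain} $\Delta=\mu(S)$, an integral affine manifold with corners which may have topology and holonomy. Their main theorem identifies the invariant K\"ahler metrics on $S$ with pairs $(\theta,g)$, where $\theta$ is a flat elliptic connection and $g$ is a Hessian metric on $\Delta$ with prescribed poles along the boundary. It also says that the metric is extremal precisely when its scalar curvature is affine on $\Delta$.

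The connection $\theta$ exists if and only if the real Lagrangian Chern class $c_1^\R(S,\omega)$ vanishes \cite{FM}. The theorem does not tell which domains carry a metric $g$, nor when the extremal equation can be solved. In this paper we answer both questions for every compact fibration. We answer the first one also for complete metrics of finite volume.

Our starting point holds for arbitrary volume (see Theorem \ref{thm:convex}).

\begin{theorem*}
If a toric Lagrangian fibration has a complete invariant K\"ahler metric, then the developing map embeds the universal cover of its Delzant domain as a convex subset of $\R^n$.
\end{theorem*}

When the volume is finite, much more is true. Let $P\subset\R^m$ be a bounded convex set and let $B$ be an affine map from $P$ to the positive definite symmetric $k\times k$ matrices. A lattice $\Gamma_0\subset\R^k$ acts on $P\times\R^k$ by the affine maps
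\[
(x,u)\mapsto (x,u+B(x)\lambda),\qquad \lambda\in\Gamma_0,
\]
which are translations in the coordinate $w=B(x)^{-1}u$. We say that $\Delta$ is of \emph{Siegel type} if it is the quotient of such a family of tori by a finite group of symmetries of the data; the precise form is given in Definition \ref{def:siegel}. The following is our main result (see Theorem \ref{thm:main}).

\begin{theorem*}
A toric Lagrangian fibration of finite volume admits a complete invariant K\"ahler metric if and only if:
\begin{enumerate}[(i)]
\item its real Lagrangian Chern class vanishes, and
\item its Delzant domain is of Siegel type.
\end{enumerate}
In particular, these conditions characterize the compact toric Lagrangian fibrations that admit an invariant K\"ahler metric.
\end{theorem*}

Nothing is assumed here about the fundamental group or the holonomy of $\Delta$, or about a global torus action on $S$. For compact $S$ the set $P$ is a Delzant polytope, and the theorem reduces the extremal problem to a problem on $P$ (see Theorem \ref{thm:extremal}).

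\begin{theorem*}
Let $S$ be a compact toric Lagrangian fibration with an invariant K\"ahler metric, and let $J$ be its complex structure. The following are equivalent:
\begin{enumerate}[(i)]
\item $S$ admits an invariant extremal K\"ahler metric;
\item the class $[\omega]$ on $(S,J)$ contains an extremal metric, invariant or not;
\item $P$ is uniformly K-stable for the weight $v=\det B$.
\end{enumerate}
In that case the invariant extremal metrics are exactly those whose Hessian metric is
\[
g_P+\langle B(x)\,\d w,\d w\rangle
\]
for some presentation of $\Delta$ as a domain of Siegel type, where $g_P$ is the unique solution of the $v$-weighted Abreu equation on $P$.
\end{theorem*}

Condition (iii) always holds if $\dim P\leq 1$, and then $g_P$ is explicit. This covers every compact four-dimensional example that is not simply connected.

Several special cases were known. For Hessian manifolds without boundary, convexity is due to Shima \cite{Shi81} and Shima--Yagi \cite{SY97}; see \cite{Liu} for a recent account. When $\Delta$ is a closed manifold, our main theorem reduces to the theorem of Cheng and Yau \cite{CY82} that a closed Hessian manifold with a parallel volume form has a parallel metric, which they proved by solving a Monge--Amp\`ere equation. Druel and Lo Bianco \cite{DLB} and Iwai \cite{Iwai} showed that a projective log smooth pair with numerically flat logarithmic tangent bundle is a toric bundle over an \'etale quotient of an abelian variety. This is the algebraic counterpart of Corollary \ref{cor:compact}(ii) below. Our argument needs neither projectivity nor compactness and solves no differential equation. It deforms the Hessian metric by logarithmic Laplace transforms, and shows that finite volume forces the deformation to become flat.

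For extremal metrics, the closest result is Jubert's theorem on \emph{semisimple} principal toric fibrations \cite{Jub23}, a class introduced in \cite{ACGT04,ACGT11}. There are related results for homogeneous toric bundles \cite{LLS} and for projective bundles over curves \cite{JY26,Jub26}. In the semisimple case the weight is a product of affine functions, whereas $\det B$ can be irreducible (Example \ref{ex:square}). We do not prove new a priori estimates. The solvability of the weighted Abreu equation on a stable polytope is quoted from Di Nezza, Jubert and Lahdili \cite{DJL} (see also Han and Liu \cite{HL}), who build on Chen and Cheng \cite{CC21}. We leave open the classification in infinite volume when $\pi_1(\Delta)\neq1$, and the extremal problem for non-compact $S$.

Section \ref{sec:background} recalls the results of \cite{FM} that we use. Section \ref{sec:convex} proves the convexity theorem, and its converse for simply connected domains. Section \ref{sec:finite} introduces domains of Siegel type and proves the main theorem. Section \ref{sec:extremal} treats extremal metrics. The last two sections end with examples.

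\medskip
{\bf Conventions and notations.} Throughout, $S$ is connected of dimension $2n$, and an invariant K\"ahler metric has K\"ahler form $\omega$. We write $\mathring{\Delta}$ for the interior of $\Delta$, $\tD$ for its universal cover and $\Gamma$ for the deck group. The integral affine volume is denoted by $\nu$, so that $\vol(S)=\nu(\Delta)$. Hessians are taken with respect to the flat affine connection. Unlike \cite{FM}, we take defining functions of facets to be non-negative, and we use the Riemannian scalar curvature, which is twice the function $S_G$ of that paper.

\section{Hessian metrics on Delzant domains}
\label{sec:background}

\subsection{Admissible metrics}

An \textbf{adapted chart} at $p\in\Delta$ is an integral affine chart $(z^1,\dots,z^n)$, centered at $p$, onto an open subset of $[0,\infty[^r\times\R^{n-r}$.

\begin{definition}
A Riemannian metric $g$ on $\mathring{\Delta}$ is \textbf{admissible} if every $p\in\Delta$ has an adapted chart in which
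\begin{equation}\label{eq:admissible}
g=\Hess\Big(\frac{1}{4\pi}\sum_{i=1}^r z^i\log z^i+h\Big),
\end{equation}
where $h$ is smooth up to the boundary and $\Hess_p h$ is positive definite on the tangent space to the open face through $p$.
\end{definition}

By \cite[Section 7.1]{FM}, these are the Hessian hybrid $b$-metrics with the residues required in the main theorem of that paper. In particular, $g$ defines an isomorphism $g^\flat$ from the $b$-tangent bundle of $\Delta$ onto $T^*\Delta$. The inverse matrix $(g^{ij})$ is smooth up to the boundary, and for $i\leq r$ and all $j$,
\begin{equation}\label{eq:boundary}
g^{ij}=0,\qquad \partial_ig^{ii}=4\pi\qquad\text{along }\{z^i=0\}.
\end{equation}

The lattice enters the definition only through the primitive defining functions of the facets. So admissibility makes sense on any affine manifold with corners for which a defining affine function, or \textbf{label}, has been chosen for each facet.

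The local potentials in \eqref{eq:admissible} differ by affine functions. They therefore define a class $[g]\in\check{H}^1(\Delta,\OAff)$, where $\OAff$ is the sheaf of affine functions. Since the singular terms cancel, $[g_0]=[g_1]$ if and only if $g_1-g_0=\Hess f$ for some $f\in C^\infty(\Delta)$. In that case we call $g_0$ and $g_1$ \textbf{cohomologous}. On $\tD$ there is a global \textbf{potential} $\phi$, continuous up to the boundary, and $\gamma^*\phi-\phi$ is affine for each $\gamma\in\Gamma$.

\subsection{The Fernandes--Mol correspondence}

By a \textbf{flat connection} we mean a flat Lagrangian elliptic connection with zero radial residues, as in \cite[Section 4.6]{FM}. It lifts $b$-vector fields on $\Delta$ to smooth invariant vector fields on $S$. We denote by $c_1^\R(S,\omega)$ the image of the Lagrangian Chern class in $\check{H}^2(\Delta,\OAff)$, and by $\TFlat$ the locally constant sheaf of flat sections of the torus bundle $T^*\Delta/\Lambda$.

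\begin{theorem}[{\cite[Sections 4.6, 6 and 7]{FM}}]\label{thm:FM}
Let $\mu:(S,\omega)\to M$ be a toric Lagrangian fibration with Delzant domain $\Delta$.
\begin{enumerate}[(i)]
\item Invariant K\"ahler metrics $G$ correspond bijectively to pairs $(\theta,g)$ of a flat connection and an admissible metric. Over $\mathring{\Delta}$, in action-angle coordinates whose angles are constant along the leaves of $\theta$,
\[
G=\sum g_{ij}\,\d z^i\d z^j+\sum g^{ij}\,\d\theta_i\d\theta_j,
\]
and the functions $\theta_j+\sqrt{-1}\,\partial_j\phi$ are holomorphic coordinates.
\item A flat connection exists if and only if $c_1^\R(S,\omega)=0$. Fibrations over $\Delta$ with a flat connection are classified by $\check{H}^1(\Delta,\TFlat)$.
\item The scalar curvature of $G$ is the pull-back of $\Scal(g):=-\sum\partial_i\partial_jg^{ij}$, and $G$ is extremal if and only if $\Scal(g)$ is affine.
\end{enumerate}
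\end{theorem}

We call an admissible metric \textbf{extremal} if $\Scal(g)$ is affine.

\section{Complete K\"ahler metrics I: convexity}
\label{sec:convex}

Let $\dev:\tD\to\R^n$ be a developing map. The goal of this section is the following result.

\begin{theorem}\label{thm:convex}
If $S$ admits a complete invariant K\"ahler metric, then $\dev$ is an embedding with convex image. The converse holds if $\Delta$ is simply connected.
\end{theorem}

For a symplectic toric manifold in the sense of Karshon and Lerman \cite{KL15}, one has $\Delta=S/\Tt^n$, and $\dev$ factors through the map $\Delta\to\R^n$ induced by the moment map. This gives:

\begin{corollary}
A connected symplectic toric manifold admits a complete invariant K\"ahler metric if and only if its moment map embeds the orbit space as a convex subset of $\R^n$.
\end{corollary}

\subsection{Complete metrics on convex sets}

We state the construction behind the converse in a form that will be used again in Section \ref{sec:finite}.

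\begin{lemma}\label{lem:construct}
Let $P\subset\R^m$ be a convex, codimension $0$, affine submanifold with corners, with labels $\ell_i$. Let $F$ be a finite group of affine automorphisms of $P$ permuting the labels. Then there are an admissible metric $g_P$ with an $F$-invariant potential, and an $F$-invariant smooth proper function $\rho:P\to[0,\infty[$, such that $|\d\rho|_{g_P}\leq1$.
\end{lemma}

\begin{proof}
Exhaust $P$ by compact convex sets $K_1\subset K_2\subset\cdots$, each contained in the interior of the next relative to $P$.

By convexity, $P\cap\{\ell_i=0\}$ is the closure in $P$ of the $i$-th open facet. Each $K_j$ meets only finitely many of these sets, and each of them misses only finitely many $K_j$. Choose $\varepsilon_i>0$ such that $\ell_i>\varepsilon_i$ on every $K_j$ on which $\ell_i$ has no zero. Let $\chi_i$ be a smooth convex function on $]0,\infty[$ that vanishes on $[\varepsilon_i,\infty[$ and satisfies $\chi_i''(t)=1/(4\pi t)$ near $0$. The sum $\sum_i\chi_i(\ell_i)$ is locally finite.

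Fix a smooth convex function $\chi$ on $\R$ that vanishes on $]-\infty,0]$ and has $\chi(1)=1$. The compact set $K_{j+2}\setminus\operatorname{int}K_{j+1}$ is covered by finitely many half-spaces $\{l_{ja}>1\}$, where $l_{ja}$ is affine and non-positive on $K_j$. The locally finite sum $\sum_{j,a}j\,\chi(l_{ja})$ is smooth, convex, non-negative and proper. Let $\rho$ be its average over $F$, and put
\[
f=\sum_i\chi_i(\ell_i)+|x|^2+\rho^2 .
\]
Then $\Hess f$ is admissible and $\Hess f\geq\d\rho\otimes\d\rho$. Both properties persist when $f$ is averaged over $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

Suppose that $\Delta$ is a convex subset of $\R^n$. Then $\check{H}^2(\Delta,\OAff)=0$, so a flat connection exists. Together with the metric of Lemma \ref{lem:construct} it defines an invariant K\"ahler metric. This metric is complete, because $\rho\circ\mu$ is proper and has bounded gradient.

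Now let $G$ be complete, and let $\phi$ be a potential for $g$ on $X:=\tD$. A \textbf{segment} is a path $c:[0,1]\to X$ such that $\dev\circ c$ is affine. As in the case without boundary \cite{Shi81,SY97}, the point is to prevent segments from escaping to infinity. We use two observations.

\begin{enumerate}[(a)]
\item Each $p\in X$ has an open neighborhood that $\dev$ identifies with the intersection of a closed convex cone with apex $\dev(p)$ and an open ball of some radius $2r_p$ about $\dev(p)$. The part $K_p$ lying over the closed ball of radius $r_p$ is compact. Hence a path that starts in $K_p$ and develops into this closed ball stays in $K_p$.
\item Paths in $\mathring{X}$ that start in a fixed compact set and have bounded $g$-length stay in a compact subset of $X$. Indeed, they lift to horizontal paths of the same length in the complete manifold $X\times_\Delta S$, which is proper over $X$.
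\end{enumerate}

\begin{lemma}\label{lem:segments}
Let $c_j$ be segments in $\mathring{X}$ whose endpoints converge to $p,q\in X$. Then $p$ and $q$ are joined by a segment.
\end{lemma}

\begin{proof}
The developed segments have bounded velocity. By (a), there is an $\varepsilon\in\,]0,\frac12[$ such that, for large $j$, $c_j$ maps $[0,\varepsilon]\cup[1-\varepsilon,1]$ into $K:=K_p\cup K_q$. The function $f_j=\phi\circ c_j$ is convex, with $f_j''=g(\dot c_j,\dot c_j)$. By the Cauchy--Schwarz inequality, the square of the length of $c_j|_{[\varepsilon,1-\varepsilon]}$ is at most
\[
f_j'(1-\varepsilon)-f_j'(\varepsilon)\leq\frac{f_j(1)-f_j(1-\varepsilon)}{\varepsilon}-\frac{f_j(\varepsilon)-f_j(0)}{\varepsilon}\leq\frac4\varepsilon\sup_K|\phi| .
\]
By (b), the $c_j$ stay in a compact set. They are uniformly Lipschitz for the Euclidean path metric on $X$, so a subsequence converges uniformly. Its limit is a segment from $p$ to $q$.
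\end{proof}

A segment with both endpoints in $\mathring{X}$ lies in $\mathring{X}$. To see this, note that if a boundary coordinate vanishes at $c(t_0)$ with $0<t_0<1$, then it vanishes at $c(t)$ for $t$ near $t_0$, being affine and non-negative. So $c^{-1}(\partial X)$ is open and closed in $[0,1]$, and hence empty.

Fix $p\in\mathring{X}$. The set of points of $\mathring{X}$ joined to $p$ by a segment is the image of the affine exponential map of $\mathring{X}$ at $p$, so it is open. It is closed by Lemma \ref{lem:segments}. Since $\mathring{X}$ is connected, any two of its points are joined by a segment. By the lemma again, so are any two points of $X$. Therefore $\dev(X)$ is convex. Moreover $\dev$ is injective, since a segment with constant development is constant. Finally, if $|\dev(q)-\dev(p)|\leq r_p$, then (a) applied to a segment from $p$ to $q$ gives $q\in K_p$. So $\dev$ is an embedding. \qed

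\section{Complete K\"ahler metrics II: finite volume}
\label{sec:finite}

\subsection{Delzant domains of Siegel type}

\begin{definition}\label{def:siegel}
A \textbf{Siegel presentation} of $\Delta$ consists of an affine, not necessarily integral, identification
\[
\tD=P\times\R^k\subset\R^m\times\R^k
\]
with $P$ bounded and convex, and an affine map $B$ from $P$ to the positive definite symmetric $k\times k$ matrices, subject to the following condition. Write $(x,u)$ for the affine coordinates and put $w=B(x)^{-1}u$. Then $\Gamma$ acts by
\[
\gamma\cdot(x,w)=(A_\gamma x,\;R_\gamma w+b_\gamma),
\]
where:
\begin{enumerate}[(i)]
\item the $A_\gamma$ form a finite group of linear maps;
\item $w\mapsto R_\gamma w+b_\gamma$ is a free, proper and cocompact action of $\Gamma$ by Euclidean isometries;
\item $B(A_\gamma x)=R_\gamma B(x)R_\gamma^{-1}$.
\end{enumerate}
We say that $\Delta$ is of \textbf{Siegel type} if it has such a presentation.
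\end{definition}

The name is chosen because $\sqrt{-1}\,B(x)$ lies in the Siegel upper half-space. The set $P$ need not be closed. The primitive defining functions of the facets of $\tD$ depend on $x$ only, and we use them as labels on $P$. The subgroup $\Gamma_0$ on which $A_\gamma$ and $R_\gamma$ are trivial has finite index, by Bieberbach's theorem. It is a lattice in $\R^k$, acting by
\begin{equation}\label{eq:tau}
\tau_\lambda(x,u)=(x,u+B(x)\lambda).
\end{equation}
A presentation also determines the smooth function
\begin{equation}\label{eq:q}
q(x,u)=\tfrac12\langle B(x)^{-1}u,u\rangle .
\end{equation}
We call the presentation \textbf{adapted} to an admissible metric $g$ if $g$ has a potential $q+f$ with $f$ invariant under $\Gamma$.

\begin{theorem}\label{thm:main}
A toric Lagrangian fibration $\mu:(S,\omega)\to M$ of finite volume admits a complete invariant K\"ahler metric if and only if $c_1^\R(S,\omega)=0$ and $\Delta$ is of Siegel type. Moreover, for every such metric there is a Siegel presentation adapted to its Hessian metric.
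\end{theorem}

The sufficiency of the conditions comes from the following computation.

\begin{lemma}\label{lem:model}
In a Siegel presentation, $\Hess q=\langle B(x)\,\d w,\d w\rangle$, and this tensor is $\Gamma$-invariant. If $g_P$ is an admissible metric on $P$, then
\begin{equation}\label{eq:model}
g=g_P+\langle B(x)\,\d w,\d w\rangle
\end{equation}
is an admissible metric on $\tD$.
\end{lemma}

\begin{proof}
We have $\d q=\langle w,\d u\rangle-\frac12\langle(\d B)w,w\rangle$, and $\d u$ and $\d B$ are parallel. Hence $\Hess q=\langle\d u-(\d B)w,\d w\rangle=\langle B\,\d w,\d w\rangle$. Invariance follows from Definition \ref{def:siegel}(iii). This tensor is smooth up to the boundary and positive definite in the $w$-directions, which gives the last claim.
\end{proof}

\subsection{An invariant Euclidean subspace}

The necessity rests on the next proposition, which does not involve the lattice.

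\begin{proposition}\label{prop:key}
Let $\Omega\subset\R^n$ be open and convex. Let $\Gamma$ be a discrete group of volume-preserving affine maps that acts freely and properly on $\Omega$, with $V:=\vol(\Omega/\Gamma)<\infty$. Suppose that $\phi\in C^\infty(\Omega)$ has a positive definite, $\Gamma$-invariant Hessian. Then, after adding an affine function to $\phi$, there are affine coordinates $(x,u)\in\R^m\times\R^k$ such that:
\begin{enumerate}[(i)]
\item $\Omega=\mathring{P}\times\R^k$, where $\mathring{P}$ is a bounded convex neighborhood of $0$;
\item $E=\{x=0\}$ is invariant, and $\Gamma$ acts on it cocompactly by Euclidean isometries;
\item the map $\Omega\to E$, $(x,u)\mapsto(0,\partial_u\phi(x,u))$, is equivariant.
\end{enumerate}
\end{proposition}

We use two standard facts on log-concave densities \cite[Chapter 2]{BGVV}.
\begin{enumerate}
\item[(L1)] A log-concave function on $\R^n$ with finite positive integral is bounded by $Ce^{-c|z|}$ for some $c,C>0$.
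\item[(L2)] (Borell's inequality.) There is a universal constant $\kappa$ such that $\|l\|_{L^3}^3\leq\kappa\|l\|_{L^2}^3$ for every log-concave probability measure and every affine function $l$ of mean zero.
\end{enumerate}
The proof borrows three devices from convex geometry. The gradient of the logarithmic Laplace transform is used as a transport map, as by Klartag \cite{Kla06}. Gradient maps are added in order to bound mixed volumes, as by Gromov \cite{Gro90}. Inequality \eqref{eq:selfconc} below is the self-concordance of Bubeck and Eldan \cite{BE19}.

\begin{proof}
We may assume that $0\in\Omega$, $\phi(0)=0$ and $\d_0\phi=0$. Then $\phi\geq0$.

\smallskip
\emph{Step 1: the barycenter maps.} Let $\Omega^*$ be the set of covectors $\xi$ for which $\phi(z)-\langle\xi,z\rangle\geq c|z|-C$ on $\Omega$, for some $c,C>0$. It is open and convex. It contains $0$, because $\phi$ is convex with a strict minimum. For $0<t\leq1$ put
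\[
\psi_t(\xi)=\frac1t\log\int_\Omega e^{t(\langle\xi,z\rangle-\phi(z))}\,\d z .
\]
This is smooth on $\Omega^*$, and infinite elsewhere by (L1). By Fatou's lemma it tends to $+\infty$ at each boundary point of $\Omega^*$.

Let $\mathsf{p}_{t,\xi}$ be the log-concave probability measure on $\Omega$ proportional to the integrand. Then $\beta_t:=\d\psi_t$ is its barycenter, so $\beta_t$ maps $\Omega^*$ into $\Omega$. The matrix $Q_t:=\Hess\psi_t$ is $t$ times its covariance, so $Q_t>0$. The third derivative of $\psi_t$ is $t^2$ times its third central moment. H\"older's inequality and (L2) therefore give, for all covectors $a$ and $e$,
\begin{equation}\label{eq:selfconc}
|\partial_eQ_t(a,a)|\leq\kappa\sqrt t\;Q_t(a,a)\,Q_t(e,e)^{1/2}.
\end{equation}

Write $\gamma z=\gamma_*z+\gamma(0)$ and $\phi(\gamma z)=\phi(z)+\langle\alpha_\gamma,z\rangle+\mathrm{const}$. The formula $\gamma\xi=(\gamma_*^{T})^{-1}(\xi+\alpha_\gamma)$ defines the affine action on covectors for which $\d\phi$ is equivariant. The functions $\langle\gamma\xi,\gamma z\rangle-\phi(\gamma z)$ and $\langle\xi,z\rangle-\phi(z)$ of $z$ differ by a constant. So $\Omega^*$ is invariant, $\gamma$ maps $\mathsf{p}_{t,\xi}$ to $\mathsf{p}_{t,\gamma\xi}$, and every $\beta_t$ is equivariant.

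\smallskip
\emph{Step 2: a volume inequality.} Let $\beta:\Omega^*\to\Omega$ be an equivariant map which is the gradient of a smooth convex function. Let $U\subset\Omega^*$ be a Borel set that is disjoint from its translates by $\Gamma\setminus\{1\}$. The map $\frac12(\beta_1+\beta)$ is equivariant and takes values in $\Omega$. It is injective, being the gradient of a strictly convex function. So it sends $U$ injectively into $\Omega/\Gamma$, and the change of variables formula gives
\begin{equation}\label{eq:volume}
\int_U\det(Q_1+D\beta)\,\d\xi\leq2^nV .
\end{equation}

Since $\beta_1$ is continuous and equivariant, we may take for $U$ a small closed ball around $0$. Take $\beta=\beta_t$ and use $\det(Q_1+Q_t)\geq\det(Q_1)\tr(Q_1^{-1}Q_t)$. This bounds $\int_U\tr Q_t$ independently of $t$. Hence there are a constant $C$ and points $\xi_t\in U$ with $Q_t(\xi_t)\leq C^2\,\mathrm{Id}$.

\smallskip
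\emph{Step 3: $Q_t$ becomes constant.} Let $|e|=1$ and follow the ray $\xi_t+re$, $r\geq0$, while it remains in $\Omega^*$. By \eqref{eq:selfconc}, the $r$-derivative of $Q_t(e,e)^{-1/2}$ is at most $\frac12\kappa\sqrt t$ in absolute value. Therefore
\[
Q_t(e,e)\leq4C^2\qquad\text{for } r\leq r_t:=(\kappa C\sqrt t)^{-1}.
\]
So $\psi_t$ stays bounded on this part of the ray, which thus cannot reach $\partial\Omega^*$. Since $r_t\to\infty$ as $t\to0$, the set $\Omega^*$ is the whole dual space.

On the same part of the ray, \eqref{eq:selfconc} gives $|\partial_r\log Q_t(a,a)|\leq2\kappa C\sqrt t$ for all $a\neq0$. Choose a sequence $t\to0$ along which $Q_t(\xi_t)$ converges to some $Q\geq0$. Along it, $Q_t$ converges to the constant $Q$, uniformly on compact sets.

\smallskip
\emph{Step 4: the limit map.} Let $L$ be the space of vectors $e$ with $\Omega+\R e=\Omega$, and let $L^\Gamma\subset L$ be the subspace fixed by all $\gamma_*$. Subtract from $\beta_t$ the orthogonal projection of $\beta_t(0)$ onto $L^\Gamma$. The resulting map $\beta_t'$ is still equivariant, with values in $\Omega$ and derivative $Q_t$, and $\beta_t'(0)\perp L^\Gamma$.

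We claim that $\beta_t'(0)$ is bounded along our sequence. If not, a subsequence tends to infinity with limiting direction a unit vector $e\perp L^\Gamma$. By convexity $\Omega+re\subset\Omega$ for all $r\geq0$. By Step 3, the difference
\[
\gamma\beta_t'(0)-\beta_t'(0)=\beta_t'(\gamma\cdot0)-\beta_t'(0)
\]
is bounded for each $\gamma$, so $\gamma_*e=e$. Translation by $re$ thus commutes with $\Gamma$, and $(\Omega+re)/\Gamma$ has the same finite volume as $\Omega/\Gamma$. So the open convex sets $\Omega+re\subset\Omega$ differ by a null set, and they coincide. This means that $e\in L^\Gamma$, a contradiction.

We may therefore assume that $\beta_t'(0)\to p$. To see that $p\in\Omega$, note that $\phi(z/2)\leq\phi(z)$, which gives $\mathsf{p}_{t,0}(\frac12\Omega)\geq2^{-n}$. Splitting the barycenter over $\frac12\Omega$ and its complement, we find $\beta_t(0)\in(1-2^{-n-1})\Omega$. This set is invariant under $L$, and its closure lies in $\Omega$. So $p\in\Omega$.

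The maps $\beta_t'$ now converge to the equivariant affine map $\beta_0(\xi)=p+Q\xi$. Its image $E$ is an invariant affine subspace of $\overline{\Omega}$. Hence its direction lies in $L$, and $E\subset\Omega$. Choose affine coordinates $(x,u)\in\R^m\times\R^k$ with origin $p$, and dual linear coordinates $(y,\eta)$, such that
\[
\beta_0(y,\eta)=(0,\eta).
\]
Then $E=\{x=0\}$ and $\Omega=\mathring{P}\times\R^k$ with $0\in\mathring{P}$. Equivariance gives $\gamma_*Q\gamma_*^T=Q$, so $\Gamma$ acts on $E$ by Euclidean isometries. This action is free and proper because $E\subset\Omega$. The map in (iii) is $\beta_0\circ\d\phi$, so it is equivariant.

\smallskip
\emph{Step 5: boundedness.} We measure volumes in the new coordinates. Fix $\eta$ and $x_0\in\mathring{P}$. Restricting the integral that defines $\psi_1$ to a small ball around $(x_0,0)$ shows that $\psi_1(y,\eta)-\langle y,x_0\rangle\to\infty$ as $|y|\to\infty$. This function of $y$ thus has a critical point. It follows that $y\mapsto\partial_y\psi_1(y,\eta)$ is a diffeomorphism from $\R^m$ onto $\mathring{P}$.

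Let $D\subset\R^k$ be a Borel fundamental domain for the action on $E$. Apply \eqref{eq:volume} to $\beta=\beta_0$ and $U=\R^m\times D$. Since $Q=\operatorname{diag}(0,\mathrm{Id})$, taking a Schur complement gives $\det(Q_1+Q)\geq\det(\partial_y^2\psi_1)$. Therefore
\[
2^nV\geq\int_D\int_{\R^m}\det(\partial_y^2\psi_1)\,\d y\,\d\eta=\vol(D)\vol(\mathring{P}).
\]
Both factors are positive, so both are finite. An open convex set of finite volume is bounded, and a complete flat manifold of finite volume is compact. This proves (i) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{From Siegel presentations to metrics}

Apply Lemma \ref{lem:construct} to $P$ and the finite group $\{A_\gamma\}$. By Lemma \ref{lem:model}, the metric \eqref{eq:model} descends to an admissible metric on $\Delta$. The function $\rho$ descends to a proper function on $\Delta$ with $|\d\rho|_g\leq1$. If $c_1^\R(S,\omega)=0$, then Theorem \ref{thm:FM} lifts $g$ to an invariant K\"ahler metric, and the function $\rho\circ\mu$ shows that it is complete.

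\subsubsection{From metrics to Siegel presentations}

Let $G$ be a complete invariant K\"ahler metric, and let $\phi$ be a potential for $g$. Then $c_1^\R(S,\omega)=0$ by Theorem \ref{thm:FM}. By Theorem \ref{thm:convex} we can regard $\tD$ as a convex subset of $\R^n$, and Proposition \ref{prop:key} applies to its interior. In the resulting coordinates
\begin{equation}\label{eq:gamma}
\gamma(x,u)=(A_\gamma x,\;R_\gamma u+c_\gamma(x)),
\end{equation}
with $A_\gamma$ linear, $R_\gamma$ orthogonal and $c_\gamma$ affine.

\smallskip
\emph{The lattice.} The map $A_\gamma$ preserves a bounded neighborhood of $0$, so it is diagonalizable over $\C$ with eigenvalues of modulus one. Hence all eigenvalues of $\gamma_*$ have modulus one. Since $\gamma_*$ preserves a lattice, they are roots of unity by Kronecker's theorem. So $A_\gamma$ has finite order. By Bieberbach's theorem, $\ker R$ has finite index and is isomorphic to $\Z^k$. It follows that the normal subgroup $\Gamma_0=\ker A\cap\ker R$ has finite index.

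On $\Gamma_0$ the map $\gamma\mapsto c_\gamma$ is additive, and $\gamma\mapsto c_\gamma(0)$ identifies $\Gamma_0$ with a lattice in $\R^k$. So $\Gamma_0$ acts as in \eqref{eq:tau}, for an affine matrix-valued map $B$ with $B(0)=\mathrm{Id}$.

Let $P$ be the projection of $\tD$ to $\R^m$, and let $(x,u)\in\tD$. As $\Gamma_0$ acts freely on $\tD$ with discrete orbits, $B(x)$ is invertible. The convex hull of the orbit of $(x,u)$ is then $\{x\}\times\R^k$. Hence $\tD=P\times\R^k$.

\smallskip
\emph{Symmetry and positivity.} By Proposition \ref{prop:key}(iii), the affine function $\tau_\lambda^*\phi-\phi$ is the sum of $\langle\lambda,u\rangle$ and an affine function of $x$. So for $\lambda,\lambda'\in\Gamma_0$,
\[
(\tau_{\lambda'}^*-1)(\tau_\lambda^*-1)\phi=\langle\lambda,B(x)\lambda'\rangle .
\]
The left side is symmetric in $\lambda$ and $\lambda'$. It is non-negative for $\lambda=\lambda'$, because $\phi$ is convex. Thus $B(x)$ is symmetric and positive semi-definite. Being invertible, it is positive definite for all $x\in P$.

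\smallskip
\emph{The potential.} Define $q$ by \eqref{eq:q}. Then $\tau_\lambda^*q-q=\langle\lambda,u\rangle+\frac12\langle B(x)\lambda,\lambda\rangle$. Therefore $(\tau_\lambda^*-1)(\phi-q)$ is an affine function of $x$ alone. It is additive in $\lambda$, so it equals $\langle\lambda,a(x)\rangle$ for an affine map $a$. Replace the coordinate $u$ by $u+a(x)$, and define $q$ by \eqref{eq:q} in the new coordinates. This preserves \eqref{eq:tau} and the form of \eqref{eq:gamma}, and it makes $f:=\phi-q$ invariant under $\Gamma_0$.

\smallskip
\emph{The full group.} Let $\gamma\in\Gamma$. Restricting to $E$ shows that $\gamma\tau_\lambda\gamma^{-1}=\tau_{R_\gamma\lambda}$, and this identity gives $B(A_\gamma x)=R_\gamma B(x)R_\gamma^{-1}$. Consequently
\[
\gamma^*q-q=\langle b_\gamma(x),R_\gamma u\rangle+\tfrac12\langle b_\gamma(x),c_\gamma(x)\rangle,\qquad b_\gamma(x):=B(A_\gamma x)^{-1}c_\gamma(x).
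\]
This differs from the affine function $\gamma^*\phi-\phi$ by $\gamma^*f-f$, which is $\Gamma_0$-invariant and hence bounded on each $\{x\}\times\R^k$. Comparing slopes in $u$, we see that $b_\gamma$ does not depend on $x$. So $\gamma$ acts on $w=B(x)^{-1}u$ by $w\mapsto R_\gamma w+b_\gamma$. This is the action of $\Gamma$ on $E$, so it is free, proper and cocompact. We have obtained a Siegel presentation.

Finally, $\gamma^*q-q$ is now affine, and hence so is $\gamma^*f-f$. Averaging $f$ over $\Gamma/\Gamma_0$ thus changes it by an affine function. So the presentation is adapted to $g$. \qed

\subsection{The compact case}

Given a Siegel presentation, consider the finite covers
\[
\Delta_0:=\tD/\Gamma_0\cong P\times(\R^k/\Gamma_0),\qquad S_0:=\Delta_0\times_\Delta S,
\]
and put $v:=\det B$. In the coordinates $(x,w)$, the measure $\nu$ is a constant multiple of $v(x)\,\d x\,\d w$.

These objects depend only on $\Delta$, up to a constant factor in the case of $v$. Indeed, $W=\{0\}\times\R^k$ is the space of directions of lines in $\tD$, and $P=\tD/W$. The group $\Gamma_0$ consists of the elements acting trivially on $P$ and on $W$, and $v\,\d x$ is proportional to the push-forward of $\nu$ along $\Delta_0\to P$. We write $W^0$ for the annihilator of $W$.

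\begin{corollary}\label{cor:compact}
Suppose that $S$ is compact and has an invariant K\"ahler metric.
\begin{enumerate}[(i)]
\item $P$ is a Delzant polytope for the lattice $\Lambda_P=\Lambda\cap W^0$. The torus $T=W^0/\Lambda_P$ acts effectively on $S_0$ by holomorphic isometries, with moment map $x\circ\mu$.
\item There is a $T$-invariant holomorphic submersion from $S_0$ onto a compact complex torus $N$ of dimension $k$, whose fibers are toric manifolds with polytope $P$. The preimage in $S_0$ of a vertex of $P$ is biholomorphic to $N$.
\item $\Delta$ has an open neighborhood in $M$ that carries a smooth Hessian metric, and in which $\Delta$ is of finite type in the sense of \cite[Section 5.2]{FM}.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix an adapted presentation.

(i) Since $\Delta_0$ is compact, $P$ is a compact simple polytope. At a vertex, the differentials of the $m$ vanishing labels are part of a basis of $\Lambda$ and span $W^0$. So they form a basis of $\Lambda_P$. The elements of $\Lambda_P$ are global sections of $\Lambda$ over $\Delta_0$, and they generate the action.

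(ii) As $\tD$ is contractible, Theorem \ref{thm:FM}(ii) identifies $\widetilde{S}=\tD\times_\Delta S$ and its connection with the canonical fibration of \cite[Sections 4.5 and 4.6]{FM}. The latter is obtained from $\tD\times(\R^n)^*/\Lambda$ by collapsing subtori over the boundary, and here these subtori lie in $T$. So the angles $\theta_u$ conjugate to $u$ are smooth on $\widetilde{S}$. The functions $\partial_u\phi$ are smooth as well, because the labels do not involve $u$. Since $\partial_u^2\phi>0$ everywhere, we obtain a $T$-invariant holomorphic submersion
\[
\theta_u+\sqrt{-1}\,\partial_u\phi:\widetilde{S}\to\C^k/(\Lambda|_W).
\]
The deck transformation over $\tau_\lambda$ preserves $\d\theta_u$ and adds $\lambda$ to $\partial_u\phi$. So it covers a translation of the target, and the quotient $N$ by these translations is a compact complex torus. Each $\phi(x,\cdot)$ is a positive definite quadratic form plus a periodic function, so $\partial_u\phi(x,\cdot)$ is a diffeomorphism of $\R^k$. Hence each fiber of $S_0\to N$ contains exactly one $T$-orbit over each point of $P$, and it is the toric manifold of $P$. The preimage of a vertex is a component of the fixed set of $T$. It is thus a complex submanifold, and it meets each fiber once.

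(iii) Let $P'$ be an open convex neighborhood of $P$, invariant under the $A_\gamma$, on which $B>0$. Then $(P'\times\R^k)/\Gamma$ is an integral affine manifold in which $\Delta$ is of finite type. It carries the Hessian metric $\Hess(q+|x|^2)$, where $|\cdot|$ is an invariant Euclidean norm. By the uniqueness of integral affine germs along $\Delta$ \cite[Section 4.1]{FM}, it is isomorphic to a neighborhood of $\Delta$ in $M$ when $P'$ is small.
\end{proof}

\begin{remark}
In \cite[Section 7.4]{FM}, admissible metrics are constructed by K\"ahler reduction on finite type domains in Hessian manifolds. Part (iii) shows that for compact domains this hypothesis is also necessary, after shrinking $M$.
\end{remark}

\subsection{Examples}

\begin{example}\label{ex:DeltaB}
Let $P\subset\R^m$ be a Delzant polytope. Let $B(x)=B_0+\sum x_iB_i$ be invertible on $P$, but not necessarily symmetric, with $B_1,\dots,B_m$ integer matrices. Formula \eqref{eq:tau} defines a compact Delzant domain $\Delta_B=(P\times\R^k)/\Z^k$. It is of Siegel type if and only if $CB(x)$ is symmetric and positive definite on $P$ for some constant matrix $C$.

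Indeed, given $C$, one uses the coordinate $Cu$. Conversely, a Siegel presentation has a fiber coordinate $C_1u+a(x)$ and a lattice $C_2\Z^k$. Its matrix $B'$ satisfies $B'C_2=C_1B$, and one takes $C=C_2^TC_1$.

The two sphere bundles over the torus studied in \cite{FM} have $P=[-1,1]$, with $B=1$ and $B=x+2$. On the other hand, let
\[
P=[-1,1],\qquad B(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
No $C$ exists, since $B(0)^{-1}B(x)$ is not diagonalizable for $x\neq0$. So no toric Lagrangian fibration over this domain has an invariant K\"ahler metric, although $\tD$ is convex.
\end{example}

\begin{example}
The data $P=\,]0,1]$ and $B(x)=x$ give a non-compact fibration of finite volume with a complete invariant K\"ahler metric.

The volume hypothesis cannot be dropped from Theorem \ref{thm:main}. Let $\gamma\in\mathrm{SL}_2(\Z)$ have trace greater than $2$, and let $l_1,l_2$ be linear coordinates that diagonalize it. The quotient of $\{l_1,l_2>0\}$ by $\gamma$ has the complete Hessian metric with potential $-\log(l_1l_2)$. It is not of Siegel type, because its universal cover is unbounded and contains no line.
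\end{example}

\section{Extremal K\"ahler metrics}
\label{sec:extremal}

In this section $S$ is compact and has an invariant K\"ahler metric, so that it has a polytope $P$ and a weight $v=\det B$. Let $\sigma$ be the measure on $\partial P$ given on each facet by $\d\sigma\,|\d\ell_i|=\d x$. We define $\sigma$ on $\partial\Delta$ from $\nu$ in the same way. There is a unique affine function $s$ on $P$ such that the functional
\[
\cL(f)=4\pi\int_{\partial P}fv\,\d\sigma-\int_Pfsv\,\d x
\]
vanishes on affine functions. Fix $x_0\in\mathring{P}$, and call a convex function $f$ \textbf{normalized} if $f\geq f(x_0)=0$. Following \cite{Don02,Jub23}, we say that $(P,v)$ is \textbf{uniformly K-stable} if there is a $\delta>0$ such that
\[
\cL(f)\geq\delta\int_{\partial P}fv\,\d\sigma\qquad\text{for all normalized }f\in C^\infty(P).
\]

\begin{theorem}\label{thm:extremal}
Let $S$ be a compact toric Lagrangian fibration, and let $G$ be an invariant K\"ahler metric with complex structure $J$. The following are equivalent:
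\begin{enumerate}[(i)]
\item $S$ admits an invariant extremal K\"ahler metric;
\item $(S,J)$ admits an extremal K\"ahler metric in the class $[\omega]$;
\item $(P,v)$ is uniformly K-stable.
\end{enumerate}
If they hold, there is a unique admissible metric $g_P$ on $P$ whose inverse $H$ satisfies
\begin{equation}\label{eq:abreu}
-\sum_{i,j}\partial_i\partial_j(vH^{ij})=sv .
\end{equation}
Every admissible metric $g$ on $\Delta$ is then cohomologous to exactly one extremal metric. In a Siegel presentation adapted to $g$, this metric is $g_P+\langle B(x)\,\d w,\d w\rangle$.
\end{theorem}

Condition (iii) involves only $\Delta$. So the existence of an extremal metric depends neither on the connection nor on the class $[g]$. It can fail, already for toric surfaces \cite{Don02}. Let $\mathcal{K}(\Delta)$ be the set of classes of admissible metrics in the finite-dimensional space $\check{H}^1(\Delta,\OAff)$. By Theorem \ref{thm:main} and Lemma \ref{lem:model}, these are the classes defined by the functions $q$ of the Siegel presentations. Combining Theorems \ref{thm:FM} and \ref{thm:extremal} gives:

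\begin{corollary}
A compact Delzant domain $\Delta$ is the base of a toric Lagrangian fibration with an invariant extremal metric if and only if it is of Siegel type and $(P,v)$ is uniformly K-stable. In that case such extremal fibrations are classified, up to equivalence, by $\mathcal{K}(\Delta)\times\check{H}^1(\Delta,\TFlat)$.
\end{corollary}

\subsection{The weighted Abreu equation}

We first extend Donaldson's integration by parts formula \cite{Don02} and Guan's uniqueness theorem \cite{Gua99} from polytopes to Delzant domains.

\begin{lemma}\label{lem:unique}
Let $\Delta$ be any compact Delzant domain.
\begin{enumerate}[(i)]
\item For every admissible metric $g$ and every $h\in C^\infty(\Delta)$,
\begin{equation}\label{eq:parts}
\int_\Delta\big(\tr_g\Hess h+\Scal(g)\,h\big)\,\d\nu=4\pi\int_{\partial\Delta}h\,\d\sigma .
\end{equation}
\item Cohomologous extremal metrics are equal.
\end{enumerate}
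\end{lemma}

\begin{proof}
(i) The integrand is the divergence of the smooth vector field with components $Y^i=\sum_j(g^{ij}\partial_jh-h\,\partial_jg^{ij})$ in affine charts. By \eqref{eq:boundary}, $Y^i=-4\pi h$ on the facet $\{z^i=0\}$. Now apply the divergence theorem.

(ii) Let $g_0$ and $g_1=g_0+\Hess f$ be extremal, and subtract their identities \eqref{eq:parts}. Taking for $h$ the affine function $\Scal(g_0)-\Scal(g_1)$ shows that this function is zero. Taking $h=f$ then gives
\[
\int_\Delta\tr\big((g_0^{-1}-g_1^{-1})(g_1-g_0)\big)\,\d\nu=0 .
\]
The integrand is $\sum_i(\lambda_i+\lambda_i^{-1}-2)$, where the $\lambda_i>0$ are the eigenvalues of $g_0^{-1}g_1$. So $g_0=g_1$.
\end{proof}

\begin{lemma}\label{lem:scal}
The metric \eqref{eq:model} has $\Scal(g)=-v^{-1}\sum\partial_i\partial_j(vH^{ij})$, where $H=g_P^{-1}$.
\end{lemma}

\begin{proof}
The map $(x,w)\mapsto(x,B(x)w)$ is affine in $x$ and in $w$ separately. So in the coordinates $(x,w)$, the two diagonal blocks of $\Hess h$ are the usual matrices of second derivatives. Since $g$ is block diagonal,
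\[
\tr_g\Hess h=\sum H^{ij}\,\partial_{x_i}\partial_{x_j}h+\sum(B^{-1})^{ab}\,\partial_{w_a}\partial_{w_b}h .
\]
Let $h$ have compact support in the interior. Integrating by parts against $v(x)\,\d x\,\d w$ and comparing with \eqref{eq:parts} on $\Delta_0$ gives the formula.
\end{proof}

The next criterion isolates an argument of Chen, Li and Sheng \cite{CLS14}.

\begin{lemma}\label{lem:stable}
Suppose that for each compact $K\subset\mathring{P}$ there is a $c_K>0$ such that $\cL(f)\geq c_K\int_K\tr\Hess f\,\d x$ for all convex $f\in C^\infty(P)$. Then $(P,v)$ is uniformly K-stable.
\end{lemma}

\begin{proof}
Take $x_0=0$. If the conclusion fails, there are normalized $f_j$ with $\int_{\partial P}f_jv\,\d\sigma=1$ and $\cL(f_j)\to0$. Each $f_j$ is non-decreasing along rays from $0$, so integration along rays gives
\begin{equation}\label{eq:collar}
\int_{P\setminus(1-\varepsilon)P}f_j\,\d x\leq C\varepsilon\qquad(0<\varepsilon\leq1).
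\end{equation}
In particular the $f_j$ are bounded in $L^1$. Being convex, they have a subsequence converging locally uniformly on $\mathring{P}$ to a normalized function. By hypothesis $\Hess f_j\to0$ in $L^1_{\mathrm{loc}}$, so the limit is affine, and hence zero. With \eqref{eq:collar} this gives $f_j\to0$ in $L^1(P)$. But then $\cL(f_j)\to4\pi$, a contradiction.
\end{proof}

Finally, we quote the existence theorem on the polytope.

\begin{theorem}[Di Nezza, Jubert and Lahdili {\cite[Corollary 1.4]{DJL}}]\label{thm:DJL}
Let $P$ be a Delzant polytope and let $v$ be a smooth, positive, log-concave function on $P$. If $(P,v)$ is uniformly K-stable, then \eqref{eq:abreu} has an admissible solution.
\end{theorem}

In \cite{DJL,Jub23} the constant $\frac1{4\pi}$ in \eqref{eq:admissible} is $\frac12$, which only rescales $g_P$ and $s$. Stability is defined there with the $L^1(P)$-norm, on continuous convex functions that are smooth in the interior. Our condition implies that one, by the estimate behind \eqref{eq:collar} and approximation by dilates.

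\subsection{Proof of Theorem \ref{thm:extremal}}

\subsubsection{From stability to extremal metrics}

Assume (iii). The function $\log\det$ is concave on positive definite matrices, so $v$ is log-concave and Theorem \ref{thm:DJL} provides a solution $g_P$ of \eqref{eq:abreu}. By Lemma \ref{lem:scal}, the metric \eqref{eq:model} on $\Delta_0$ has scalar curvature $s$. Two solutions would give cohomologous extremal metrics on $\Delta_0$, so $g_P$ is unique by Lemma \ref{lem:unique}. The maps $A_\gamma$ preserve $v$ and permute the labels, so they preserve $g_P$. By averaging, $g_P$ has a potential $f_P$ that is invariant under them.

Let $g=\Hess(q+f)$ be any admissible metric on $\Delta$, written in an adapted presentation. Then $g_1=\Hess(q+f_P)$ is an extremal metric on $\Delta$. It is cohomologous to $g$, because $f-f_P$ is $\Gamma$-invariant, and by Lemma \ref{lem:unique} it is the only such metric. This proves (i) and the last assertions of the theorem.

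For (ii), let $G$ correspond to $(\theta,g)$, and write $g_1=g+\Hess h$ with $h\in C^\infty(\Delta)$. The metrics $g_t=g+t\Hess h$, $0\leq t\leq1$, are admissible, with potentials $\phi_t=\phi+th$. Let $Y_t$ be the horizontal lift of the $b$-vector field $-(g_t^\flat)^{-1}\d h$. This is a smooth time-dependent vector field on $S$, and its flow $\Psi_t$ preserves $\mu^{-1}(\mathring{\Delta})$. Along a flow line the angles $\theta_j$ are constant, and
\[
\frac{\d}{\d t}\,\partial_j\phi_t=\partial_jh+g_t(\d\mu(Y_t),\partial_j)=0 .
\]
Let $(G_1,J_1)$ be the K\"ahler structure given by $(\theta,g_1)$. By Theorem \ref{thm:FM}(i), $\Psi_1:(S,J)\to(S,J_1)$ is holomorphic on a dense open set, and hence everywhere. So $\Psi_1^*G_1$ is an extremal metric on $(S,J)$, and its K\"ahler form $\Psi_1^*\omega$ lies in $[\omega]$.

\subsubsection{From extremal metrics to stability}

It suffices to prove that (ii) implies (iii). Indeed, if (i) holds, we may apply this implication with the extremal metric in place of $G$. We may also assume that $m\geq2$, since (iii) is checked directly for $m\leq1$ in Example \ref{ex:interval}.

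Pull the extremal metric back to $S_0$, and call it $G'$, with K\"ahler form $\omega'$. By Calabi's theorem \cite{Cal85}, the identity component of its isometry group is a maximal compact connected subgroup of $\operatorname{Aut}_0(S_0,J)$. Such subgroups are conjugate. After applying an element of $\operatorname{Aut}_0(S_0,J)$, we may therefore assume that $G'$ is invariant under the torus $T$ of Corollary \ref{cor:compact}.

Let $X_1,\dots,X_m$ be the generators of the action that correspond to the coordinates $x_i$. Write $\omega'=\omega+\d\d^c\varphi$ with $\varphi$ invariant. With the sign convention $i_{X_i}\omega=\d(x_i\circ\mu)$, the functions
\[
x_i'=x_i\circ\mu-\d^c\varphi(X_i)
\]
form a moment map $x'$ for $\omega'$, and its image is again $P$ \cite[Lemma 1]{Lah19}. Over a facet of $P$ the generator corresponding to its label vanishes, so $x'$ maps the preimage of this facet under $x\circ\mu$ into the same facet. Hence $T$ acts freely on $(x')^{-1}(\mathring{P})$.

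We claim that $\Scal(G')=s'(x')$ for some affine function $s'$. The $\omega'$-Hamiltonian vector field $Y$ of $\Scal(G')$ is holomorphic, Killing and $T$-invariant. So it is tangent to the fixed component $N_0$ over a vertex of $P$. On $N_0$ it is the Hamiltonian field of $\Scal(G')|_{N_0}$, so it has a zero there. By Corollary \ref{cor:compact}, $N_0$ is a complex torus, and therefore $Y|_{N_0}=0$. The linearization of $Y$ at a point of $N_0$ is then a skew-Hermitian endomorphism of the normal space $\C^m$ that commutes with $T$. As $T$ acts there as a maximal torus of $\mathrm{U}(m)$, this endomorphism is the linearization of a constant linear combination of the $X_i$. A Killing field is determined by its $1$-jet at a point, so $Y$ equals this combination. This proves the claim.

By a result of Lahdili \cite[Lemma 2]{Lah19}, for every $f\in C^\infty(P)$ the integrals
\[
\int_{S_0}f(x')\,\frac{(\omega')^n}{n!},\qquad
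\int_{S_0}\Big(\Scal(G')f(x')+\sum_{i,j}G'(X_i,X_j)\,(\partial_i\partial_jf)(x')\Big)\frac{(\omega')^n}{n!}
\]
are the same for all $T$-invariant K\"ahler forms in the class. (He states this for positive $f$, which suffices by linearity, and with an additional Laplacian term, which integrates to zero.) We evaluate them at $\omega$. There $G(X_i,X_j)=g^{-1}(\d x_i,\d x_j)$, so the second integral is the left side of \eqref{eq:parts} on $\Delta_0$. For a constant $c>0$, the two integrals are thus
\[
c\int_Pfv\,\d x\qquad\text{and}\qquad 4\pi c\int_{\partial P}fv\,\d\sigma .
\]
Taking $f$ affine shows that $s'=s$. For general $f$ we then obtain
\[
c\,\cL(f)=\int_{S_0}\sum_{i,j}G'(X_i,X_j)\,(\partial_i\partial_jf)(x')\,\frac{(\omega')^n}{n!}.
\]
If $f$ is convex, the integrand is non-negative. If $K\subset\mathring{P}$ is compact, then the matrix $G'(X_i,X_j)$ is uniformly positive definite on $(x')^{-1}(K)$, since the action is free there. As $x'$ pushes the volume forward to $cv\,\d x$, the hypothesis of Lemma \ref{lem:stable} holds. This proves (iii). \qed

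\subsection{Examples}

\begin{example}\label{ex:interval}
If $m=0$, stability is vacuous and the extremal metrics are flat. Let $m=1$, and write $P=[a,b]$ in an integral coordinate. Put
\[
F(x)=4\pi v(a)(x-a)-\int_a^x(x-t)s(t)v(t)\,\d t .
\]
Then $F''=-sv$, $F(a)=0$ and $F'(a)=4\pi v(a)$. The vanishing of $\cL$ on affine functions gives $F(b)=0$ and $F'(b)=-4\pi v(b)$.

We show that $F>0$ on $]a,b[$ by the root counting argument of Hwang \cite{Hwa94} and Guan \cite{Gua95}. Otherwise $F$ would have three critical points, so $s$ would have two zeros and vanish identically. This contradicts $\cL(1)=0$. Since $\cL(f)=\int_a^bFf''\,\d x$, Lemma \ref{lem:stable} shows that $(P,v)$ is uniformly K-stable. The extremal metrics are
\[
g=\frac{v(x)}{F(x)}\,\d x^2+\langle B(x)\,\d w,\d w\rangle .
\]
For $P=[-1,1]$ and $v=x+2$ one finds $s=\frac{4\pi}{11}(12x+9)$, in agreement with the metric computed in \cite[Section 7.3]{FM}.

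If $k=0$, then $\Gamma$ is trivial and $S$ is a compact toric manifold, so it is simply connected. Hence in dimension four, if $S$ is not simply connected, then $m\leq1$ and the formula above gives all its invariant extremal metrics.
\end{example}

\begin{example}\label{ex:square}
In Example \ref{ex:DeltaB}, take
\[
P=[-1,1]^2,\qquad B(x)=\begin{pmatrix}c+x_1&x_2\\x_2&c-x_1\end{pmatrix},\qquad c>\sqrt2 .
\]
The weight $v=c^2-x_1^2-x_2^2$ is irreducible. So the corresponding $\C P^1\times\C P^1$-bundles over complex $2$-tori are not semisimple in the sense of \cite{Jub23}. Following a method of \cite{ACGT11}, we check stability by solving the linear equation \eqref{eq:abreu} with a matrix that need not be an inverse Hessian. Put
\[
\alpha=\frac{c^2-2}{12c^2-8},\qquad F_1=4\pi(1-x_1^2)\Big(\frac{c^2-1-x_2^2}{2}+\alpha(1-x_1^2)\Big),
\]
and define $F_2$ by exchanging $x_1$ and $x_2$. Both functions are positive on $\mathring{P}$. On the edges $x_i=\pm1$ we have $F_i=0$ and $\partial_iF_i=\mp4\pi v$. Moreover
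\[
-\partial_1^2F_1-\partial_2^2F_2=4\pi(1+12\alpha)\,v .
\]
Integration by parts now shows that $s=4\pi(1+12\alpha)$ and that
\[
\cL(f)=\int_P\big(F_1\,\partial_1^2f+F_2\,\partial_2^2f\big)\,\d x .
\]
By Lemma \ref{lem:stable}, $(P,v)$ is uniformly K-stable. So for every $c>\sqrt2$, every fibration over $\Delta_B$ with $c_1^\R(S,\omega)=0$ has an invariant K\"ahler metric of constant scalar curvature $4\pi(6c^2-8)/(3c^2-2)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Abr98} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. \textbf{9} (1998), 641--651.

\bibitem{ACGT04} V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, II. Global classification}, J. Differential Geom. \textbf{68} (2004), 277--345.

\bibitem{ACGT11} V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. \textbf{227} (2011), 2385--2424.

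\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, \emph{Geometry of isotropic convex bodies}, Math. Surveys Monogr. 196, Amer. Math. Soc., 2014.

\bibitem{BE19} S. Bubeck and R. Eldan, \emph{The entropic barrier: exponential families, log-concave geometry, and self-concordance}, Math. Oper. Res. \textbf{44} (2019), 264--276.

\bibitem{Cal85} E. Calabi, \emph{Extremal K\"ahler metrics II}, in: Differential geometry and complex analysis, Springer, 1985, 95--114.

\bibitem{CLS14} B. Chen, A.-M. Li and L. Sheng, \emph{Uniform K-stability for extremal metrics on toric varieties}, J. Differential Equations \textbf{257} (2014), 1487--1500.

\bibitem{CC21} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II). Existence results}, J. Amer. Math. Soc. \textbf{34} (2021), 937--1009.

\bibitem{CY82} S.-Y. Cheng and S.-T. Yau, \emph{The real Monge--Amp\`ere equation and affine flat structures}, in: Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations, Science Press, 1982, 339--370.

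\bibitem{DJL} E. Di Nezza, S. Jubert and A. Lahdili, \emph{Weighted cscK metric (II): the continuity method}, arXiv:2503.22183.

\bibitem{Don02} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{DLB} S. Druel and F. Lo Bianco, \emph{Numerical characterization of some toric fiber bundles}, arXiv:2003.13818.

\bibitem{FM} R. L. Fernandes and M. Mol, \emph{K\"ahler metrics and toric Lagrangian fibrations}, arXiv:2401.02910.

\bibitem{Gro90} M. Gromov, \emph{Convex sets and K\"ahler manifolds}, in: Advances in differential geometry and topology, World Scientific, 1990, 1--38.

\bibitem{Gua95} D. Guan, \emph{Existence of extremal metrics on compact almost homogeneous K\"ahler manifolds with two ends}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2255--2262.

\bibitem{Gua99} D. Guan, \emph{On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles}, Math. Res. Lett. \textbf{6} (1999), 547--555.

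\bibitem{Gui94} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. \textbf{40} (1994), 285--309.

\bibitem{HL} J. Han and Y. Liu, \emph{On the existence of weighted-cscK metrics}, arXiv:2406.10939.

\bibitem{Hwa94} A. D. Hwang, \emph{On existence of K\"ahler metrics with constant scalar curvature}, Osaka J. Math. \textbf{31} (1994), 561--595.

\bibitem{Iwai} M. Iwai, \emph{On the structure of a log smooth pair in the equality case of the Bogomolov--Gieseker inequality}, arXiv:2103.08779.

\bibitem{Jub23} S. Jubert, \emph{A Yau--Tian--Donaldson correspondence on a class of toric fibrations}, Ann. Inst. Fourier \textbf{73} (2023), 2567--2604.

\bibitem{Jub26} S. Jubert, \emph{New extremal K\"ahler metrics on projective bundles}, arXiv:2609.01094.

\bibitem{JY26} S. Jubert and C. Yin, \emph{On the effective Yau--Tian--Donaldson conjecture for projective bundles}, arXiv:2602.13133.

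\bibitem{KL15} Y. Karshon and E. Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA \textbf{11} (2015), Paper 055.

\bibitem{Kla06} B. Klartag, \emph{On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. \textbf{16} (2006), 1274--1290.

\bibitem{Lah19} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1065--1114; arXiv:1808.07811.

\bibitem{LLS} A.-M. Li, Z. Lian and L. Sheng, \emph{Extremal metrics on toric manifolds and homogeneous toric bundles}, arXiv:2110.08491.

\bibitem{Liu} H. Liu, \emph{On compact Hessian manifolds}, arXiv:2509.01176.

\bibitem{Shi81} H. Shima, \emph{Hessian manifolds and convexity}, in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 385--392.

\bibitem{SY97} H. Shima and K. Yagi, \emph{Geometry of Hessian manifolds}, Differential Geom. Appl. \textbf{7} (1997), 277--290.

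\end{thebibliography}

\end{document}
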